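\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\title{The geometric Robinson-Schensted correspondence by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hw}{hw}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Bc{{\mathcal B}}
\def\Cc{{\mathcal C}}
\def\Tc{{\mathcal T}}
\def\afrak{{\mathfrak a}}
\def\bfrak{{\mathfrak b}}
\def\nfrak{{\mathfrak n}}
\def\ufrak{{\mathfrak u}}
\def\wo{\bar{w}_0}
\def\High{\Cc^{high}_{w_0}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
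\newtheorem{rmk}[equation]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Chhaibi's path model for geometric crystals, in all Lie types. The theorem says that the projection from paths to the totally positive part of the Borel subgroup is an isomorphism of crystals on each connected component, and that together with the geometric Pitman transform it forms a Robinson-Schensted bijection.

We invert this bijection in a single step, by solving a linear differential equation backwards in time. The singularity at time zero is handled by a dilation, under which every path looks like the zero path. From total positivity we use only the result of Lusztig that defines the totally positive part of the unipotent group.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a simply-connected semi-simple group $G$ over $\C$ with a Borel subgroup $B$, and write $\afrak$ for the real span of the coroots. Given $T>0$, let $\Cc_0$ be the space of continuous paths $\pi:[0,T]\to\afrak$ with $\pi(0)=0$, under the uniform topology.

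Littelmann \cite{Lit} described crystals by means of piecewise linear paths, and showed that the crystal generated by a dominant path is determined by its endpoint. Biane, Bougerol and O'Connell \cite{BBO,BBO2} extended this to continuous paths. They also lifted the Pitman transforms to the group, through a differential equation on $B$. In another direction, Berenstein and Kazhdan \cite{BK,BK2} introduced geometric crystals. The basic example is the totally positive part $\Bc$ of $B$, which a highest weight map $\hw:\Bc\to\afrak$ divides into subcrystals $\Bc(\lambda)$.

Chhaibi \cite{Chh,Thesis} joined the two theories by making $\Cc_0$ a geometric crystal. Let $B_t(\pi)$ be the solution of the differential equation driven by $\pi$, and let $\Tc_{w_0}\pi(t)=\hw(B_t(\pi))$ be the geometric Pitman transform. His main theorem has three parts.
\begin{itemize}
\item[(A)] The projection $p:\pi\mapsto B_T(\pi)$ is a morphism of crystals from $\Cc_0$ to $\Bc$ (\cite[\S 6.5]{Chh}; Theorem \ref{thm:morphism} below).
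\item[(B)] The map $\pi\mapsto(p(\pi),\Tc_{w_0}\pi)$ is a bijection
$$\Cc_0\longrightarrow\left\{(x,\eta)\in\Bc\times\High \ | \ \hw(x)=\eta(T)\right\},$$
where $\High$ consists of all continuous paths on $(0,T]$ with a prescribed logarithmic singularity at $0$ (\cite[Theorem 10.4]{Chh}; Theorem \ref{thm:rs} below).
\item[(C)] The connected components of $\Cc_0$ are the fibers of $\Tc_{w_0}$, and $p$ maps the component of $\pi$ isomorphically onto $\Bc(\lambda)$ with $\lambda=\Tc_{w_0}\pi(T)$ (\cite[\S 8.4 and Theorem 9.1]{Chh}; Theorem \ref{thm:iso} below).
\end{itemize}

The proof in \cite{Chh,Thesis}, the only one we know of, factors $\Tc_{w_0}$ into rank one transforms and inverts them one at a time. This calls for a class of high paths and a class of low paths for each Weyl group element, braid relations, two systems of coordinates on paths, and two inversion lemmas that match them with coordinates on $\Bc$. Positivity of the flow is obtained from generalized minors.

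In this paper we prove (A), (B) and (C) without any of these tools. Section \ref{sec:prelim} fixes notation, including a group of dilations of $G$. Section \ref{sec:group} proves the two facts we need about total positivity. In section \ref{sec:flow} we observe that over a short time interval, and after dilation, the flow of any path is close to the flow of the zero path. This shows that the flow is totally positive, and (A) follows in section \ref{sec:paths}. The same observation gives the singularity of $\Tc_{w_0}\pi$ in section \ref{sec:high}.

Section \ref{sec:rs} proves (B), with an explicit inverse. If $x=z\wo e^{\lambda}u$ is the Bruhat decomposition of $x$ and $N_{t,T}(\eta)$ is the unipotent flow of $\eta$ between the times $t$ and $T$, then $e^{\pi(t)}$ is the torus factor in the Gauss decomposition of
$$z\,\wo\,N_{t,T}(\eta)^{-1}e^{\eta(t)}.$$
The delicate point is that this path starts from $0$. After dilation, the displayed curve has a limit at $t=0$ that does not depend on $(x,\eta)$, so it is enough to look at the zero path once more.

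Finally, section \ref{sec:iso} deduces (C), along with the independence and minimality theorems of \cite[\S 9]{Chh}. Here one must know that the crystal operators act transitively on each fiber. This is used in \cite[\S\S 8.2, 8.4]{Chh}, where we did not find it spelled out, and a last dilation proves it. We do not revisit the coordinate formulas, tensor products, tropical limits or involutions of \cite{Chh}.

Several ingredients are known. We credit them where they occur and include their proofs. The most important is Lemma \ref{lem:gauge}, which is \cite[Proposition 6.4]{BBO2}. For $GL_n$, O'Connell \cite[\S 3]{OC} applies it to $\wo$ just as we do in the injectivity half of (B). Our contribution is the backward construction, its analysis at time zero, and the use of dilations in place of inductions on the Weyl group.

\section{Preliminaries}
\label{sec:prelim}

The notation follows \cite{Chh}, and the Lie theory can be found in \cite{Spr}.

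\paragraph{On the structure of $G$:}
Let $B=NH$ and $B^+=HU$ be opposite Borel subgroups, with unipotent radicals $N$ and $U$. The Lie algebras of $N,U,B^+$ are $\nfrak,\ufrak,\bfrak^+$. We set $A=\exp\afrak\subset H$, and $t^\mu=e^{(\log t)\mu}$ for $t>0$ and $\mu\in\afrak$. On the open set $NHU$, the factors of the Gauss decomposition $g=[g]_-[g]_0[g]_+$ are smooth functions of $g$. We write $[g]_{-0}=[g]_-[g]_0$.

Let $\Delta$ be the set of simple roots and $(e_\alpha,f_\alpha,\alpha^\vee)_{\alpha\in\Delta}$ the Chevalley generators. They determine the real forms $N(\R)$ and $U(\R)$. Put
$$x_\alpha(t)=\exp(te_\alpha),\qquad y_\alpha(t)=\exp(tf_\alpha),\qquad f=\sum_{\alpha\in\Delta}f_\alpha .$$
Conjugation by $e^\mu$ multiplies $e_\alpha$ by $e^{\alpha(\mu)}$ and $f_\alpha$ by $e^{-\alpha(\mu)}$. The elements $x_\alpha(s)$ and $y_\beta(t)$ commute if $\alpha\neq\beta$. There is an automorphism of $G$ which exchanges $x_\alpha(t)$ with $y_\alpha(t)$ and inverts $H$; we refer to it by the words ``by symmetry''. Let $\chi_\alpha:N\to(\C,+)$ be the homomorphism sending $y_\alpha(t)$ to $t$, and $y_\beta(t)$ to $0$ for $\beta\ne\alpha$.

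\paragraph{Weyl group representatives:}
Set $\bar s_\alpha=x_\alpha(-1)y_\alpha(1)x_\alpha(-1)$. Multiplying these along any reduced word of $w$ gives the same representative $\bar w$. The longest element is $w_0$, its length is $m=\dim N$, and $\alpha^*=-w_0\alpha$. Multiplying $2\times2$ matrices gives
\begin{align}
x_\alpha(\xi)\,y_\alpha(s)&=y_\alpha(s/d)\,d^{\alpha^\vee}x_\alpha(\xi/d) &&\text{if } d=1+\xi s>0,\label{eq:xy}\\
y_\alpha(s)&=x_\alpha(1/s)\,\bar s_\alpha\, s^{\alpha^\vee}x_\alpha(1/s) &&\text{if } s>0.\label{eq:ys}
\end{align}
One has $\Ad(\bar w)e_\alpha=e_{w\alpha}$ whenever $\alpha$ and $w\alpha$ are both simple \cite[Proposition 9.3.5]{Spr}. Taking $w=w_0s_\alpha$ and using $\Ad(\bar s_\alpha)f_\alpha=-e_\alpha$, we get
\begin{equation}
\wo\,y_\alpha(t)^{-1}\,\wo^{-1}=x_{\alpha^*}(t).\label{eq:w0}
\end{equation}

\paragraph{Dilations:}
Let $\rho^\vee\in\afrak$ be defined by $\alpha(\rho^\vee)=1$ for all $\alpha\in\Delta$. For $t>0$ set
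$$\delta_t(g)=t^{-\rho^\vee}g\,t^{\rho^\vee}.$$
This automorphism fixes $H$ pointwise, preserves $N$ and $U$, and multiplies each $f_\alpha$ by $t$ and each $e_\alpha$ by $1/t$. Hence, uniformly on compact sets,
\begin{equation}
\delta_t(n)\to1\quad(n\in N),\qquad \delta_{1/t}(u)\to1\quad(u\in U),\qquad\text{as }t\to0.\label{eq:contract}
\end{equation}
Since $w_0\rho^\vee=-\rho^\vee$, we also have, for all $g\in G$,
\begin{equation}
\delta_{1/t}(\wo\, g)=\wo\,\delta_t(g)\,t^{-2\rho^\vee}.\label{eq:deltaw0}
\end{equation}

\paragraph{Abstract geometric crystals:}
As in \cite[\S 3]{Chh}, a geometric crystal is a topological space $L$ with continuous maps $\gamma:L\to\afrak$, $\varepsilon_\alpha:L\to\R$ and actions $(e^c_\alpha)_{c\in\R}$ of the group $\R$, for $\alpha\in\Delta$, such that
$$\gamma(e^c_\alpha\cdot x)=\gamma(x)+c\alpha^\vee,\qquad \varepsilon_\alpha(e^c_\alpha\cdot x)=\varepsilon_\alpha(x)-c.$$
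The remaining structural map $\varphi_\alpha=\varepsilon_\alpha+\alpha\circ\gamma$ is determined by these. A morphism preserves $\gamma$ and the $\varepsilon_\alpha$ and commutes with the $e^c_\alpha$. The connected component $\langle x\rangle$ is the orbit of $x$ under the group generated by all the $e^c_\alpha$.

\section{Geometric crystals: the group picture}
\label{sec:group}

\subsection{On total positivity}

The following is the only result we borrow from this theory.

\begin{thm}[{Lusztig \cite[Proposition 2.7]{Lus}}]
For each reduced word ${\bf i}=(i_1,\dots,i_m)$ of $w_0$, the map $y_{\bf i}(t_1,\dots,t_m)=y_{i_1}(t_1)\cdots y_{i_m}(t_m)$ is injective on $\R_{>0}^m$. The image $N_{>0}=y_{\bf i}(\R^m_{>0})$ is the same for all ${\bf i}$.
\end{thm}

Four properties follow at once. The set $N_{>0}$ is \emph{normalized by $A$}. It is a \emph{semigroup}: some reduced word starts with any given $\alpha$, so $y_\alpha(t)N_{>0}\subset N_{>0}$ for $t>0$. It is \emph{open in $N(\R)$}, by invariance of domain. Its \emph{closure is $y_{\bf i}(\R_{\geq0}^m)$}: the continuous function $\sum_\alpha\chi_\alpha$ equals $t_1+\dots+t_m$, so a convergent sequence has bounded parameters. By symmetry, the same holds for the set $U_{>0}=x_{\bf i}(\R^m_{>0})$ built from the $x_\alpha$.

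The next two lemmas are also due to Lusztig. See \cite[Theorem 8.7]{Lus} and \cite[\S 3]{Lus2} for the first, and \cite[Proposition 5.9]{Lus} for the second.

\begin{lemma}
\label{lem:flag}
$N_{>0}\,AU=U_{>0}\,\wo\,AU$.
\end{lemma}
\begin{proof}
Let $X_\alpha=x_\alpha(\R_{>0})A$ and $Y_\alpha=y_\alpha(\R_{>0})A$. We have $X_\alpha Y_\beta=Y_\beta X_\alpha$. This is clear for $\alpha\neq\beta$, and for $\alpha=\beta$ it follows from \eqref{eq:xy} and symmetry. If $\ell(s_\alpha w)>\ell(w)$, then $\bar w^{-1}x_\alpha(t)\bar w\in U$, so \eqref{eq:ys} gives
$$Y_\alpha\,\bar w\,AU=X_\alpha\,\bar s_\alpha\bar w\,AU.$$
In the product $Y_{i_1}\cdots Y_{i_m}AU$, use this identity to turn the rightmost $Y$ into an $X$, move that $X$ to the left of the remaining $Y$'s, and repeat. After $m$ steps we reach $X_{i_m}\cdots X_{i_1}\wo AU$, and $(i_m,\dots,i_1)$ is again a reduced word of $w_0$.
\end{proof}

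\begin{lemma}
\label{lem:ef}
$e^f\in N_{>0}$.
\end{lemma}
\begin{proof}
The closure of $N_{>0}$ is a semigroup containing all $y_\alpha(t)$ with $t\geq0$. It therefore contains $e^f=\lim_k\left(\prod_\alpha y_\alpha(1/k)\right)^k$, and $e^f=y_{\bf i}(t_1,\dots,t_m)$ with all $t_j\geq0$.

Write the Bruhat decomposition $e^fB^+=z\bar wB^+$, with $z\in U$. As $t\to\infty$, the point $e^{tf}B^+=\delta_t(z)\bar wB^+$ of $G/B^+$ tends to $\bar wB^+$. This limit is fixed by every $e^{sf}$, so $\Ad(\bar w^{-1})f\in\bfrak^+$. Thus $w^{-1}$ makes every simple root negative, and $w=w_0$.

By \eqref{eq:ys}, a product of $k$ factors $y_\alpha(s)$ lies in a Bruhat cell of length at most $k$. Hence no $t_j$ vanishes.
\end{proof}

\subsection{Crystal elements and structural maps}

An element of $U\wo AU=\wo NAU$ has a unique expression $g=z\wo e^\lambda u$ with $z,u\in U$ and $\lambda\in\afrak$. Its Lusztig parameter and highest weight are the continuous functions
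$$\varrho(g)=z=\wo[\wo^{-1}g]_-\wo^{-1},\qquad \hw(g)=\lambda=\log[\wo^{-1}g]_0 .$$

\begin{definition}
Let $\Bc=N_{>0}A$, and $\Bc(\lambda)=\{x\in\Bc \ | \ \hw(x)=\lambda\}$. For $x\in\Bc$ set
$$\gamma(x)=\log[x]_0,\qquad \varepsilon_\alpha(x)=\log\chi_\alpha([x]_-),\qquad e^c_\alpha\cdot x=[x_\alpha(\xi)\,x]_{-0},$$
where $\xi=(e^c-1)e^{-\varepsilon_\alpha(x)}$.
\end{definition}

These are the crystals of Berenstein and Kazhdan, in the logarithmic notation of \cite[\S 4]{Chh}. By Lemma \ref{lem:flag}, $\varrho$ and $\hw$ are defined on $\Bc$, and
\begin{equation}
\varrho:\Bc(\lambda)\to U_{>0}\ \text{ is a bijection, with inverse }\ z\mapsto[z\wo]_{-0}\,e^\lambda.\label{eq:chart}
\end{equation}
The next lemma, with $d=e^c$, shows that $e^c_\alpha\cdot x$ is defined. We need not assume that it lies in $\Bc$, as this will follow from Theorem \ref{thm:iso}.

\begin{lemma}
\label{lem:rankone}
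Let $n\in N(\R)$ and $\xi\in\R$ be such that $d=1+\xi\chi_\alpha(n)>0$. Then $x_\alpha(\xi)n\in NAU$, and
$$[x_\alpha(\xi)n]_0=d^{\alpha^\vee},\qquad \chi_\alpha\left([x_\alpha(\xi)n]_-\right)=\chi_\alpha(n)/d.$$
\end{lemma}
\begin{proof}
Write $n=n'y_\alpha(s)$ with $s=\chi_\alpha(n)$ and $n'\in\ker\chi_\alpha$. This kernel is the unipotent radical of the parabolic subgroup generated by $B$ and $x_\alpha(\C)$, so $x_\alpha(\xi)$ normalizes it. Move $x_\alpha(\xi)$ past $n'$ and apply \eqref{eq:xy}.
\end{proof}

\section{Paths and the flow they drive}
\label{sec:flow}

\subsection{The flow}

Let $\pi:J\to\afrak$ be continuous on an interval $J$. For $s\le t$ in $J$, put
\begin{equation}
N_{s,t}(\pi)=\sum_{k\geq0}\ \int_{s\le r_1\le\dots\le r_k\le t}f_\pi(r_1)\cdots f_\pi(r_k)\,dr_1\cdots dr_k,\label{eq:series}
\end{equation}
where
$$f_\pi(r)=\Ad(e^{\pi(r)})f=\sum_{\alpha\in\Delta}e^{-\alpha(\pi(r))}f_\alpha.$$
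We compute in a fixed faithful representation of $G$. There the sum \eqref{eq:series} has a bounded number of non-zero terms, so it is continuous in $\pi$ for uniform convergence on $[s,t]$. It solves $\partial_tN_{s,t}=N_{s,t}f_\pi(t)$ with $N_{s,s}=1$. Therefore
$$N_{s,t}\in N(\R),\qquad N_{r,s}N_{s,t}=N_{r,t},\qquad \chi_\alpha(N_{s,t})=\int_s^te^{-\alpha(\pi)}.$$
Conjugating \eqref{eq:series}, or changing variables in it, gives for $\mu\in\afrak$ and $h>0$:
\begin{equation}
e^\mu N_{s,t}(\pi)e^{-\mu}=N_{s,t}(\pi+\mu),\qquad N_{a+hs,\,a+ht}(\pi)=\delta_h\big(N_{s,t}(\pi(a+h\,\cdot))\big).\label{eq:scaling}
\end{equation}

\begin{definition}
A curve $b_t=n_te^{\pi(t)}$, $t\in J$, is \emph{driven by $\pi$} if $n:J\to N$ is $C^1$ and $n^{-1}n'=f_\pi$. Equivalently, $n_t=n_sN_{s,t}(\pi)$ for all $s\le t$.
\end{definition}

Such a curve is determined by $\pi$ and by its value at any one time. For $\pi\in\Cc_0$, the curve driven by $\pi$ and starting from $1$ is
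$$B_t(\pi)=N_{0,t}(\pi)\,e^{\pi(t)}.$$
This is the flow of \cite{BBO,Chh}; for smooth $\pi$ it solves $B'=B\,(f+\pi')$. The zero path has $B_t(0)=e^{tf}=\delta_t(e^f)$.

\subsection{Short times and total positivity}

The first assertion below goes back to \cite[Lemma 3.4]{BBO}. In type $A$ it is also a known property of convex curves \cite{GS}.

\begin{proposition}
\label{prop:positive}
For any continuous $\pi:J\to\afrak$ and $s<t$ in $J$, we have $N_{s,t}(\pi)\in N_{>0}$. If $\pi\in\Cc_0$, then $B_t(\pi)\in\Bc$ for $t>0$, and $\delta_{1/t}(B_t(\pi))\to e^f$ as $t\to0$.
\end{proposition}
\begin{proof}
For $[a,a+h]\subset[s,t]$, equation \eqref{eq:scaling} gives
$$\delta_{1/h}\left(e^{-\pi(a)}N_{a,a+h}(\pi)\,e^{\pi(a)}\right)=N_{0,1}\big(\pi(a+h\,\cdot)-\pi(a)\big).$$
Since $\pi$ is uniformly continuous on $[s,t]$, the right-hand side tends to $N_{0,1}(0)=e^f$ as $h\to0$, uniformly in $a$. Taking $a=0$ gives the stated limit.

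The set $N_{>0}$ is open, contains $e^f$ and is normalized by $A$. So for $h$ small enough, $N_{a,a+h}(\pi)\in N_{>0}$ for all $a$. Now $N_{s,t}(\pi)$ is a finite product of such elements, and $N_{>0}$ is a semigroup.
\end{proof}

\subsection{Left translations}

\begin{lemma}[{\cite[Proposition 6.4]{BBO2}}]
\label{lem:gauge}
Let $b$ be driven by $\pi$ on $J$. Let $g\in G$ be such that $gb_t\in NAU$ for all $t\in J$. Then $[gb_t]_{-0}$ is driven by $\tilde\pi(t)=\log[gb_t]_0$.
\end{lemma}
\begin{proof}
With $b_t=n_te^{\pi(t)}$, write $gn_t=\tilde n_tv_t$, where $\tilde n_t\in N$ and $v_t\in AU$. Both factors are $C^1$. We have $[gb_t]_-=\tilde n_t$ and $v_te^{\pi(t)}\in e^{\tilde\pi(t)}U$. Differentiating $\tilde n=gnv^{-1}$ gives
$$\tilde n^{-1}\tilde n'=\Ad(ve^{\pi})f-v'v^{-1}.$$
Since $[\ufrak,f]\subset\bfrak^+$, we have $\Ad(U)f\subset f+\bfrak^+$, so the right-hand side lies in $f_{\tilde\pi}+\bfrak^+$. The left-hand side lies in $\nfrak$, so it equals $f_{\tilde\pi}$.
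\end{proof}

\begin{rmk}
The same invariance of $f+\bfrak^+$ under $U$ lies behind the parametrization of Miura opers by the flag variety \cite{Fre,MV}.
\end{rmk}

\section{Geometric crystals: the path model}
\label{sec:paths}

\begin{definition}[{\cite[\S\S 6.4, 6.5, 7.1]{Chh}}]
For $\pi\in\Cc_0$, set $\gamma(\pi)=\pi(T)$, $\varepsilon_\alpha(\pi)=\log\int_0^Te^{-\alpha(\pi)}$ and
$$e^c_\alpha\cdot\pi(t)=\pi(t)+\log\left(1+\xi\int_0^te^{-\alpha(\pi)}\right)\alpha^\vee,\qquad \xi=(e^c-1)e^{-\varepsilon_\alpha(\pi)}.$$
The projection and the geometric Pitman transform are
$$p(\pi)=B_T(\pi)\in\Bc,\qquad \Tc_{w_0}\pi(t)=\hw(B_t(\pi))\quad(0<t\le T).$$
\end{definition}

Both are well defined by Proposition \ref{prop:positive}.

\begin{thm}
\label{thm:morphism}
The space $\Cc_0$ is a geometric crystal, and $p$ preserves $\gamma$ and $\varepsilon_\alpha$ and commutes with the $e^c_\alpha$. Moreover, with $\xi$ as above,
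\begin{equation}
\Tc_{w_0}(e^c_\alpha\cdot\pi)=\Tc_{w_0}\pi,\qquad \varrho\big(p(e^c_\alpha\cdot\pi)\big)=x_\alpha(\xi)\,\varrho\big(p(\pi)\big).\label{eq:action}
\end{equation}
\end{thm}
\begin{proof}
The map $p$ preserves $\gamma$ and $\varepsilon_\alpha$ because $[B_T(\pi)]_0=e^{\pi(T)}$ and $\chi_\alpha(N_{0,T}(\pi))=\int_0^Te^{-\alpha(\pi)}$.

The number $1+\xi\int_0^te^{-\alpha(\pi)}$ moves monotonically from $1$ to $e^c$, so it is positive. By Lemmas \ref{lem:rankone} and \ref{lem:gauge}, the curve $[x_\alpha(\xi)B_t(\pi)]_{-0}$ is defined on $[0,T]$ and is driven by $e^c_\alpha\cdot\pi$. It starts from $1$, hence
\begin{equation}
B_t(e^c_\alpha\cdot\pi)=[x_\alpha(\xi)B_t(\pi)]_{-0}\ \in\ x_\alpha(\xi)\,B_t(\pi)\,U.\label{eq:intertwine}
\end{equation}
This gives \eqref{eq:action}, and at $t=T$ it reads $p(e^c_\alpha\cdot\pi)=e^c_\alpha\cdot p(\pi)$.

It remains to check the axioms on $\Cc_0$. Continuity, $e^0_\alpha=id$ and the axiom for $\gamma$ are clear. The axiom for $\varepsilon_\alpha$ is the last identity of Lemma \ref{lem:rankone}, with $d=e^c$. Finally, the parameter of $e^{c'}_\alpha$ at the path $e^c_\alpha\cdot\pi$ is $\xi'=(e^{c'}-1)e^{c-\varepsilon_\alpha(\pi)}$. Since $\xi+\xi'=(e^{c+c'}-1)e^{-\varepsilon_\alpha(\pi)}$, equation \eqref{eq:intertwine} gives $e^{c'}_\alpha\cdot e^c_\alpha\cdot\pi=e^{c+c'}_\alpha\cdot\pi$.
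\end{proof}

\section{Highest paths near time zero}
\label{sec:high}

Set $\kappa=\hw(e^f)$. By \eqref{eq:deltaw0} and Proposition \ref{prop:positive}, every $\pi\in\Cc_0$ satisfies
\begin{equation}
\Tc_{w_0}\pi(t)-2\rho^\vee\log t=\hw\big(\delta_{1/t}(B_t(\pi))\big)\ \underset{t\to0}{\longrightarrow}\ \kappa.\label{eq:asymptotics}
\end{equation}

\begin{definition}
A \emph{highest path} is a continuous $\eta:(0,T]\to\afrak$ such that $\eta(t)-2\rho^\vee\log t\to\kappa$ as $t\to0$. The set of highest paths is $\High$.
\end{definition}

This is the set defined in \cite[\S 7.4]{Chh}. Indeed, the constant $c_{w_0}$ used there is the constant term in the expansion of $\Tc_{w_0}\pi$, so \eqref{eq:asymptotics} shows that $c_{w_0}=\kappa$.

The flow of a highest path blows up at time zero. The next lemma says that it does so in the same way for all of them.

\begin{lemma}
\label{lem:edge}
If $\eta\in\High$, then $\delta_t(N_{t,T}(\eta))\to e^{\kappa}e^fe^{-\kappa}$ as $t\to0$.
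\end{lemma}
\begin{proof}
By \eqref{eq:scaling},
$$\delta_t(N_{t,T}(\eta))=\delta_{t^2}\big(N_{1,T/t}(\eta(t\,\cdot))\big)=N_{1,T/t}\big(\eta(t\,\cdot)-2\rho^\vee\log t\big).$$
The function $\theta(s)=\eta(s)-2\rho^\vee\log s$ is bounded on $(0,T]$ and tends to $\kappa$ at $0$. In the series \eqref{eq:series} for the right-hand side, the factors are $r^{-2}f_\theta(tr)$ with $1\le r\le T/t$. They are $O(r^{-2})$ uniformly in $t$, and converge pointwise to $r^{-2}\Ad(e^\kappa)f$. As $\int_1^\infty r^{-2}dr=1$, dominated convergence shows that the $k$-th term tends to $(\Ad(e^\kappa)f)^k/k!$.
\end{proof}

\section{The Robinson-Schensted correspondence}
\label{sec:rs}

For $x\in\Bc$ and $\eta\in\High$ with $\hw(x)=\eta(T)$, define
$$g_t=g_t(x,\eta)=\varrho(x)\,\wo\,N_{t,T}(\eta)^{-1}\,e^{\eta(t)},\qquad 0<t\le T.$$
In other words, $\wo^{-1}g_t=[\wo^{-1}x]_-N_{t,T}(\eta)^{-1}e^{\eta(t)}$ is the curve driven by $\eta$ whose value at time $T$ is $[\wo^{-1}x]_{-0}$.

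\begin{thm}[Geometric Robinson-Schensted correspondence]
\label{thm:rs}
The map
$$\begin{array}{cccc}
RS:&\Cc_0&\longrightarrow&\left\{(x,\eta)\in\Bc\times\High \ | \ \hw(x)=\eta(T)\right\}\\
&\pi&\mapsto&\left(B_T(\pi),\Tc_{w_0}\pi\right)
\end{array}$$
is a bijection. The preimage of $(x,\eta)$ is given by $\pi(t)=\log[g_t(x,\eta)]_0$ for $0<t\le T$.
\end{thm}
\begin{proof}
The map takes values in the stated set by Proposition \ref{prop:positive} and \eqref{eq:asymptotics}.

\medskip\noindent\emph{Injectivity.}
Let $RS(\pi)=(x,\eta)$. By Lemma \ref{lem:gauge}, the curve $[\wo^{-1}B_t(\pi)]_{-0}$ is driven by $\eta$ on $(0,T]$. Its value at $T$ is $[\wo^{-1}x]_{-0}$, so it equals $\wo^{-1}g_t$. Thus
\begin{equation}
g_t(RS(\pi))\in B_t(\pi)\,U,\label{eq:recover}
\end{equation}
and in particular $\pi(t)=\log[g_t]_0$.

\medskip\noindent\emph{Surjectivity, away from time zero.}
Now let $(x,\eta)$ be any pair in the target. We have $\varrho(x)\in U_{>0}$ by \eqref{eq:chart}. For $t<T$, we also have $\wo N_{t,T}(\eta)^{-1}\wo^{-1}\in U_{>0}$, by Proposition \ref{prop:positive} and \eqref{eq:w0}. As $U_{>0}$ is a semigroup, Lemma \ref{lem:flag} gives
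$$g_t\in U_{>0}\,\wo\,e^{\eta(t)}\subset N_{>0}AU\qquad(0<t\le T).$$
So $b_t=[g_t]_{-0}$ is defined, and satisfies $\hw(b_t)=\eta(t)$ and $b_T=x$. By Lemma \ref{lem:gauge}, applied to the curve $\wo^{-1}g_t$ and the element $\wo$, the curve $b$ is driven on $(0,T]$ by $\pi(t)=\log[g_t]_0$.

\medskip\noindent\emph{Surjectivity, at time zero.}
By \eqref{eq:deltaw0}, \eqref{eq:contract} and Lemma \ref{lem:edge},
$$\delta_{1/t}(g_t)=\delta_{1/t}(\varrho(x))\ \wo\ \delta_t(N_{t,T}(\eta))^{-1}\ e^{\eta(t)-2\rho^\vee\log t}\ \underset{t\to0}{\longrightarrow}\ \wo\,e^{\kappa}e^{-f}.$$
This limit is the same for all pairs $(x,\eta)$. For the pair $RS(0)$, equation \eqref{eq:recover} says that $\delta_{1/t}(g_t)$ stays in the closed set $e^fU$. Hence the limit lies in $e^fU$.

Return to the given pair. By continuity of the Gauss decomposition, $\delta_{1/t}(b_t)\to e^f$. The torus factor gives $\pi(t)\to0$, so $\pi$ extends to an element of $\Cc_0$. The unipotent factor gives $\delta_{1/t}([b_t]_-)\to e^f$, so $[b_t]_-\to1$ by \eqref{eq:contract}. Letting $s\to0$ in $[b_t]_-=[b_s]_-N_{s,t}(\pi)$, we find $b_t=B_t(\pi)$. Therefore $RS(\pi)=(x,\eta)$.
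\end{proof}

\begin{example}[$A_1$-type]
Identify $\afrak=\R\alpha^\vee$ with $\R$. Then $\kappa=0$, and highest paths are those with $\eta(t)=\log t+o(1)$. For $x=\left(\begin{smallmatrix}a&0\\b&1/a\end{smallmatrix}\right)$ one has $\hw(x)=\log b$ and $\varrho(x)=x_\alpha(a/b)$. The inverse map is
$$\pi(t)=\eta(t)+\log\left(\frac ab+\int_t^Te^{-2\eta}\right).$$
This is the rank one inversion that is iterated $m$ times in \cite[\S 8.1]{Chh}.
\end{example}

\section{Isomorphism results}
\label{sec:iso}

Transitivity of the crystal operators comes from the existence of common multiples in $U_{>0}$. For a related statement about matrices, see \cite[\S 3]{SSS}.

\begin{lemma}
\label{lem:ore}
For all $z,z'\in U(\R)$, the sets $U_{>0}\,z$ and $U_{>0}\,z'$ intersect.
\end{lemma}
\begin{proof}
Fix $v\in U_{>0}$. Since $U_{>0}$ is open, \eqref{eq:contract} shows that $v\,\delta_{1/t}(z^{-1})\in U_{>0}$ for all small $t$. Applying $\delta_t$, we get $\delta_t(v)\in U_{>0}\,z$ for all small $t$. The same holds for $z'$.
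\end{proof}

\begin{thm}
\label{thm:iso}
Let $\pi_0\in\Cc_0$, $\eta=\Tc_{w_0}\pi_0$ and $\lambda=\eta(T)$. Then
$$\langle\pi_0\rangle=\left\{\pi\in\Cc_0 \ | \ \Tc_{w_0}\pi=\eta\right\},$$
and $p:\langle\pi_0\rangle\to\Bc(\lambda)$ is both an isomorphism of crystals and a homeomorphism.
\end{thm}
\begin{proof}
Call $L$ the set on the right. It is stable under the $e^c_\alpha$ by \eqref{eq:action}. By Theorem \ref{thm:rs}, $p:L\to\Bc(\lambda)$ is a bijection, so it is an isomorphism of crystals by Theorem \ref{thm:morphism}. By \eqref{eq:chart}, a path $\pi\in L$ is determined by its parameter $z=\varrho(p(\pi))$.

As $c$ runs over $\R_{>0}$, so does $\xi=(e^c-1)e^{-\varepsilon_\alpha(\pi)}$. By \eqref{eq:action}, the crystal operators can therefore multiply $z$ on the left by any $x_\alpha(\xi)$ with $\xi>0$, and hence by any element of $U_{>0}$. By Lemma \ref{lem:ore}, any two paths of $L$ can be brought to a common path. So $L=\langle\pi_0\rangle$.

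The map $p$ is continuous by \eqref{eq:series}. With $x_0=p(\pi_0)$, we have $g_t(x,\eta)=\varrho(x)\varrho(x_0)^{-1}g_t(x_0,\eta)$. Hence \eqref{eq:recover} gives
$$p^{-1}(x)(t)=\log\left[\varrho(x)\varrho(x_0)^{-1}B_t(\pi_0)\right]_0 .$$
This also holds at $t=0$, and the right-hand side is jointly continuous on $\Bc(\lambda)\times[0,T]$. As $[0,T]$ is compact, $p^{-1}$ is continuous.
\end{proof}

Every $\lambda\in\afrak$ is the endpoint of some highest path, and so occurs in Theorem \ref{thm:iso} by Theorem \ref{thm:rs}. In particular each $\Bc(\lambda)$ is a connected crystal.

\begin{corollary}[Minimality of the group picture]
\label{cor:minimal}
If $F:\Bc(\lambda)\to\Bc(\mu)$ commutes with the $e^c_\alpha$ and preserves the $\varepsilon_\alpha$, then $F(x)=xe^{\mu-\lambda}$. In particular, $F$ is the identity if $\lambda=\mu$.
\end{corollary}
\begin{proof}
The operator $e^c_\alpha$ multiplies $\varrho(x)$ and $\varrho(F(x))$ on the left by the same element. As $\Bc(\lambda)$ is connected, $u=\varrho(x)^{-1}\varrho(F(x))$ does not depend on $x$. As $\Bc(\mu)$ is connected, $F$ is onto, so $U_{>0}\,u=U_{>0}$. The closure $x_{\bf i}(\R_{\geq0}^m)$ of $U_{>0}$ contains $1$, hence it contains $u$ and $u^{-1}$. The sum of the $m$ parameters is the restriction of a homomorphism $U\to(\C,+)$, so it vanishes at $u$. Thus $u=1$, and \eqref{eq:chart} concludes.
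\end{proof}

\begin{corollary}[Littelmann's independence theorem, geometric version]
The crystals $\langle\pi\rangle$ and $\langle\pi'\rangle$ are isomorphic if and only if $\Tc_{w_0}\pi(T)=\Tc_{w_0}\pi'(T)$.
\end{corollary}
\begin{proof}
Sufficiency is Theorem \ref{thm:iso}. For necessity, the map $F$ of Corollary \ref{cor:minimal} preserves $\gamma$ only if $\lambda=\mu$.
\end{proof}

\end{document}
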